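\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,palatino}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{MainTheorem}{Main Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Csd}{(\C^*)^d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Discs and exhaustions on bundles over annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E_m(D,M)$ be the flat bundle over the annulus of modulus $m$ whose fiber is a Stein Reinhardt domain $D\subseteq\Csd$ and whose monodromy is the monomial map given by $M\in GL_d(\Z)$. Let $\rho(M)$ be the larger of the spectral radii of $M$ and $M^{-1}$. We give a short proof of Zaffran's theorem that this bundle is Stein exactly when
$$m\log\rho(M)\leq 2\pi^2.$$
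If the inequality fails, a comparison of two analytic discs rules out any plurisubharmonic exhaustion. If it holds, equality included, a strictly plurisubharmonic exhaustion is given by one explicit formula.
\end{abstract}

\maketitle\thispagestyle{empty}

\noindent
Serre asked whether a holomorphic fiber bundle with Stein base and Stein fiber must be Stein. The first counterexample, with fiber $\C^2$, is due to Skoda \cite{Sko}.

C\oe ur\'e and L\oe b \cite{Coe-Loe} gave another one, over $\C^*$, whose fiber is a bounded Reinhardt domain. Their manifold is still actively studied ({\em cf.} \cite{Pre} and \cite{Kus-Ohs}). The bounded Reinhardt domains that can serve as fibers of counterexamples were determined in dimension two by Pflug and Zwonek \cite{Pfl-Zwo}, and in dimensions two and three by Oeljeklaus and Zaffran \cite{Oel-Zaf}.

Zaffran \cite{Zaf} then treated bundles of C\oe ur\'e--L\oe b type over annuli, with fibers of any dimension, bounded or not. He found the exact modulus beyond which they cease to be Stein. We know of no other proof of this theorem in its full generality.

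\smallskip
The purpose of this note is to give a simpler one. One direction uses only the mean value property and the maximum principle. The other consists in writing down an exhaustion function.

\section{Setting and results}

\noindent
Fix $d\geq2$ and $M\in GL_d(\Z)$. For $z\in\Csd$ let $\log|z|\in\R^d$ be the column vector with entries $\log|z_i|$. The automorphism $z\mapsto(z_1^{M_{i1}}\cdots z_d^{M_{id}})_{1\leq i\leq d}$ generates a $\Z$-action $z\mapsto j.z$ on $\Csd$, and
$$\log|j.z|=M^j\log|z|.$$
Let $D\subseteq\Csd$ be a $\Z$-invariant Stein Reinhardt domain. Stein Reinhardt domains are logarithmically convex, so
$$D=\{z\in\Csd \mid \log|z|\in\Omega\}$$
for a nonempty open convex set $\Omega\subseteq\R^d$ with $M\Omega=\Omega$.

\smallskip
For $m>0$ let $S_m=\{w\in\C\mid |\im w|<m/4\pi\}$, so that $A_m=S_m/\Z$ is an annulus of modulus $m$. As in \cite{Zaf}, two infinite values of $m$ are allowed: $S_\infty$ is an upper half-plane, and $S_{2\infty}=\C$. Put
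$$E_m=E_m(D,M)=(S_m\times D)/\Z,\qquad j.(w,z)=(w+j,\,j.z),$$
and write $[w,z]$ for the class of $(w,z)$. This is a bundle over $A_m$ with fiber $D$. Let $\rho(M)$ be the largest modulus of an eigenvalue of $M$ or of $M^{-1}$. When $m$ is infinite we use the convention $m\cdot0=0$.

\begin{MainTheorem}[Zaffran \cite{Zaf}]
$E_m(D,M)$ is Stein if and only if $m\log\rho(M)\leq2\pi^2$.
\end{MainTheorem}

\noindent
The ``only if'' part is proved in Sect.~\ref{onlyif}, in a stronger form: if the inequality fails, $E_m$ has no plurisubharmonic (psh) exhaustion at all. The ``if'' part is proved in Sect.~\ref{if}. It relies on the classical solution of the Levi problem, which is also used in \cite{Zaf}:

\medskip
\noindent{\bf Narasimhan's theorem} (\cite{Nar}; see also \cite{And-Nar}, Theorem 1). {\em A complex manifold with a continuous strictly psh exhaustion function is Stein.}

\medskip
\noindent
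Here a continuous function is called strictly psh if it is locally the sum of a psh function and a smooth function with positive definite Levi form. The maximum of finitely many such functions is again strictly psh.

\subsection{Case of $D=\Csd$.}
The same discs give a quick proof of Theorem 2 of \cite{Zaf}, which is the following

\begin{thm}\label{torus}
Suppose that $m\log\rho(M)>2\pi^2$ and that $M$ has an irreducible characteristic polynomial over $\Q$. Then every holomorphic function on $E_m(\Csd,M)$ is constant on the fibers.
\end{thm}

\noindent
The proof is in Sect.~\ref{prooftorus}.

\subsection{Remark: Relation to earlier proofs.}
In \cite{Zaf} the ``only if'' part is obtained by extending a monomial from a fiber to $E_m$ and studying its Hartogs--Laurent coefficients. This requires a Phragm\'en--Lindel\"of theorem, a recurrence lemma on tori and an analysis of orbits in a Jordan basis. None of these is needed here.

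We return instead to the method of \cite{Coe-Loe}, as developed for $d=3$ in \cite{Oel-Zaf}, Sect.~3.3. Discs built by harmonic extension, the use of convexity to keep them in $D$, and the divergence of a boundary integral all come from there. Those discs follow an orbit $t\mapsto M^tb$, $t\in\R$, which has to be found inside $\Omega$, and the spectrum is real in the cases treated. Our change is to use {\em two} discs and look only at the difference of their centers. No real orbit is then needed, and a single eigenvector suffices, real or not.

\smallskip
The ``if'' part of \cite{Zaf} reduces to $D=\Csd$ by the Docquier--Grauert theorem, constructs interpolating series, and then follows an argument of Siu \cite{Siu}. The case $\rho(M)=1$ needs a different series, and the case of equality needs an increasing union of Stein open sets.

The convergence factors of those two series are exponentials of a hyperbolic cosine and of an even power. We borrow both functions and multiply them, which covers all cases at once, and we replace the series by a locally finite maximum. Gluing psh functions on a bundle by taking maxima goes back to Stehl\'e \cite{Steh}.

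\section{Main Proofs.}

\noindent
Norms are Euclidean, or the associated operator norms. Set
$$\mu=\log\rho(M),\qquad \Sigma=\{w\in\C\mid \mu\,|\im w|<\pi/2\}.$$
Thus $\mu$ is the maximum of $\big|\log|\lambda|\big|$ over the eigenvalues $\lambda$ of $M$, and $\Sigma=\C$ if $\mu=0$. Comparing the widths of the strips, we see that:
\begin{itemize}
\item if $m\mu\leq2\pi^2$, then $S_m\subseteq\Sigma$;
\item if $m\mu>2\pi^2$, then $\mu>0$ and $\overline\Sigma\subset S_m$.
\end{itemize}
In the second case, when $S_m$ is a half-plane, we first translate it vertically. This does not change $E_m$.

\subsection{Proof of the ``only if'' part of the Main Theorem.}\label{onlyif}

Assume that $\mu>0$ and $\overline\Sigma\subset S_m$. Every Stein manifold has a psh exhaustion, so it is enough to show that $E_m$ has none.

Choose an eigenvalue $\lambda$ of $M$ for which $\alpha=\log|\lambda|$ equals $\pm\mu$, and a corresponding eigenvector $v\in\C^d$ with $\re v\neq0$. Choose $b\in\Omega$. The segment $[b,Mb]$ lies in $\Omega$. After multiplying $v$ by a small positive number, so does the compact set
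$$L=\big\{x\in\R^d\ \big|\ \dist(x,[b,Mb])\leq e^{\mu}\|v\|\big\}.$$
Hence
$$K=\big\{[w,z]\ \big|\ w\in\overline\Sigma,\ \ 0\leq\re w\leq1,\ \ \log|z|\in L\big\}$$
is a compact subset of $E_m$. Define two continuous curves $\gamma_0,\gamma_1:\R\to\R^d$ by
\begin{align*}
\gamma_0(j+t)&=M^j\big((1-t)b+tMb\big) &&(j\in\Z,\ 0\leq t\leq1),\\
\gamma_1(s)&=\gamma_0(s)+e^{\alpha s}\re v &&(s\in\R).
\end{align*}
For $j\leq s\leq j+1$, the point $M^{-j}\gamma_0(s)$ belongs to $[b,Mb]$, and
$$\big\|M^{-j}(e^{\alpha s}\re v)\big\|=\big\|\re(e^{\alpha s}\lambda^{-j}v)\big\|\leq e^{\alpha(s-j)}\|v\|\leq e^\mu\|v\|.$$
So $M^{-j}\gamma_\ell(s)\in L$ for $\ell=0,1$. In particular both curves lie in $\Omega$. Since $[w,z]=[w-j,(-j).z]$, we also get
\begin{equation}\label{inK}
[w,z]\in K\quad\text{whenever}\quad w\in\overline\Sigma\ \text{ and }\ \log|z|=\gamma_\ell(\re w).
\end{equation}

Let $\Delta$ be the unit disc. For $0<r<1$ and $\zeta\in\overline\Delta$ put
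$$w_r(\zeta)=-\frac1\alpha\log(1-r\zeta),$$
with the principal branch of the logarithm. Then $w_r(0)=0$, and $w_r(\overline\Delta)\subset\Sigma$ because $\re(1-r\zeta)>0$. Let
$$x_\ell(r)=\frac1{2\pi}\int_0^{2\pi}\gamma_\ell\big(\re w_r(e^{i\theta})\big)\,d\theta\ \in\Omega .$$

\begin{lem}\label{disc}
If $u$ is psh on $E_m$ and $\log|z|=x_\ell(r)$, then $u[0,z]\leq\max_K u$.
\end{lem}

\begin{proof}
Let $X:\overline\Delta\to\R^d$ be the continuous map, harmonic in $\Delta$, that equals $\gamma_\ell(\re w_r)$ on $\partial\Delta$. Then $X(0)=x_\ell(r)$. By the Poisson formula, $X$ takes its values in the convex hull of $X(\partial\Delta)$, which is a compact subset of $\Omega$. Adding harmonic conjugates and exponentiating each coordinate, we obtain a holomorphic map $Z:\Delta\to D$ with $\log|Z|=X$ and $Z(0)=z$. Its image is relatively compact in $D$.

By (\ref{inK}), all the cluster points of $[w_r(\zeta),Z(\zeta)]$ as $|\zeta|\to1$ belong to $K$. The lemma follows from the maximum principle for the subharmonic function $\zeta\mapsto u[w_r(\zeta),Z(\zeta)]$.
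\end{proof}

If $u$ were a psh exhaustion of $E_m$, the lemma would confine the points $[0,z]$ with $\log|z|=x_\ell(r)$ to a compact subset of the fiber over $0$. So $x_0(r)$ and $x_1(r)$ would both stay bounded as $r\to1$. But $e^{\alpha\re w_r(\zeta)}=1/|1-r\zeta|$, whence
\begin{equation}\label{diff}
x_1(r)-x_0(r)=I(r)\re v,\qquad I(r)=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1-re^{i\theta}|}.
\end{equation}
As $1/|1-e^{i\theta}|$ is not integrable, Fatou's lemma gives $I(r)\to\infty$ when $r\to1$. This is a contradiction.\hfill$\square$

\subsection{Proof of the ``if'' part of the Main Theorem.}\label{if}

Assume that $S_m\subseteq\Sigma$. For $x\in\Omega$ and $w\in S_m$ let $\delta(x)=\dist(x,\partial\Omega)$ and
\begin{align*}
\psi(x)&=\sqrt{1+\|x\|^2}+\frac1{\delta(x)},\\
\chi(w)&=\cosh(\im w)+\frac1{\dist(w,\partial S_m)},\\
h(w)&=\re\big(w^{2d}\cosh\mu w\big).
\end{align*}
A reciprocal distance is read as $0$ if the boundary is empty. We shall check that
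\begin{equation}\label{u}
u(w,z)=\chi(w)+\max_{j\in\Z}\Big(\psi\big(M^j\log|z|\big)-h(w+j)\Big)
\end{equation}
defines a continuous strictly psh exhaustion of $E_m$. Narasimhan's theorem then completes the proof.

\begin{lem}\label{finite}
As $|j|\to\infty$, the function $\psi(M^jx)-h(w+j)$ tends to $-\infty$, locally uniformly in $(w,x)\in S_m\times\Omega$.
\end{lem}

\begin{proof}
Put $a_j=j^{2d}e^{\mu|j|}$. The Jordan form of $M$ gives $\|M^j\|=O(|j|^{d-1}e^{\mu|j|})$. Since $M^j\Omega=\Omega$, we have $\delta(M^jx)\geq\delta(x)/\|M^{-j}\|$. Therefore
$$\psi(M^jx)\leq\big(1+\|M^j\|+\|M^{-j}\|\big)\,\psi(x)=o(a_j),$$
locally uniformly in $x$. On the other hand, if $\mu>0$ then
$$\frac{h(w+j)}{a_j}\ \xrightarrow{\ j\to\pm\infty\ }\ \frac12\re e^{\pm\mu w}=\frac12\,e^{\pm\mu\re w}\cos(\mu\im w),$$
locally uniformly in $w$. If $\mu=0$ the limit is $1$. In both cases the limit is continuous and positive on $\Sigma$, which contains $S_m$.
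\end{proof}

\noindent{\em The function $u$ is well defined on $E_m$.}
By the lemma, only finitely many indices contribute to the maximum in (\ref{u}) on any compact subset of $S_m\times D$. So $u$ is finite and continuous. Replacing $(w,z)$ by $(w+1,1.z)$ leaves $\chi$ unchanged and shifts the index $j$, so $u$ is $\Z$-invariant.

\smallskip
\noindent{\em It is strictly psh.}
On a convex domain the distance to the boundary is concave, so its reciprocal is convex. The function $\sqrt{1+\|x\|^2}$ has positive definite Hessian, and $\log|z|$ is the real part of the local coordinate system $\log z$. Hence $\psi(M^j\log|z|)$ is strictly psh in $z$. Likewise $\chi$ is strictly subharmonic in $w$, while $h$ is harmonic. Thus each function
$$\chi(w)-h(w+j)+\psi(M^j\log|z|)$$
is strictly psh on $S_m\times D$, and $u$ is locally the maximum of finitely many of them.

\smallskip
\noindent{\em It is an exhaustion.}
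Every point of $E_m$ is of the form $[w,z]$ with $w$ in the set $Q=\{w\in S_m\mid 0\leq\re w\leq1\}$. The index $j=0$ gives
$$u(w,z)\geq(\chi-h)(w)+\psi(\log|z|).$$
On $Q$ we have $|h(w)|\leq|w|^{2d}\cosh\mu$, so $\chi-h$ is bounded below on $Q$ and has compact sublevel sets there. The function $\psi(\log|z|)$ is positive and has compact sublevel sets in $D$. So $u$ has compact sublevel sets in $E_m$.\hfill$\square$

\subsection{Proof of Theorem \ref{torus}.}\label{prooftorus}

Let $f[w,z]=\sum_{k\in\Z^d}c_k(w)z^k$ be holomorphic on $E_m$, and fix a row vector $k\neq0$ in $\Z^d$. Take $\lambda$ and $v$ as in Sect.~\ref{onlyif}. The rational row vectors that annihilate $v$ form a proper subspace of $\Q^d$, stable under right multiplication by $M$. By irreducibility this subspace is zero, so $kv\neq0$.

Since $\Omega=\R^d$, we are free to rescale $v$ so that $kv=1$, and to take $b=0$. Then $x_1(r)=I(r)\re v$ by (\ref{diff}). Lemma \ref{disc} applied to $|f|$, together with Cauchy's inequality, gives
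$$|c_k(0)|\leq e^{-I(r)}\max_K|f|.$$
Letting $r\to1$ we get $c_k(0)=0$. For small real $t$ the translate $S_m-it$ still contains $\overline\Sigma$, so the same argument shows that $c_k(it)=0$. As $c_k$ is holomorphic on $S_m$, it vanishes identically. Hence $f[w,z]=c_0(w)$.\hfill$\square$

\section{Open problems.}

\subsection{Other bases.}
The weight $h$ is tailored to a cyclic group of deck transformations. Suppose that the annulus is replaced by an arbitrary open Riemann surface, and $M$ by a representation of its fundamental group in $GL_d(\Z)$ that preserves $\Omega$. We do not know for which representations a weight satisfying the analogue of Lemma \ref{finite} exists. Does one exist whenever the bundle is Stein?

\end{document}
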